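# Sharp bounds for sampling and interpolation near the critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a set of finite measure $m$ in the dual of a second countable, noncompact LCA group. We show that every uniformly discrete set of uniform density $D\neq m$ has a bounded perturbation that is sampling (if $D>m$) or interpolating (if $D<m$) for $PW_\Omega$, with lower bound arbitrarily close to $(\sqrt D-\sqrt m)^2$. This constant is best possible. On $\mathbb R^d$, the best condition number that can be guaranteed at density $(1\pm\varepsilon)m$ has exact order $\varepsilon^{-2}$.

## 1. Introduction

Let $G$ be a second countable, noncompact, locally compact abelian group. Haar measures on $G$ and $\widehat G$ are written $|\cdot|$ and normalized by Plancherel's formula. Discrete $G$ carries counting measure. Put $e_x(\chi)=\chi(x)$ and $\mathcal E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$, where $\Lambda\subset G$ is always nonempty.

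Let $\Omega\subset\widehat G$ have measure $m\in(0,\infty)$. The system $\mathcal E(\Lambda)$ is a *frame*, respectively a *Riesz sequence*, in $L^2(\Omega)$ with bounds $A,B$ if
$$A\|f\|^2\le\sum_\lambda|\langle f,e_\lambda\rangle|^2\le B\|f\|^2,\qquad\text{respectively}\qquad A\|c\|^2\le\Big\|\sum_\lambda c_\lambda e_\lambda\Big\|^2\le B\|c\|^2 .$$
Then $\Lambda$ is a sampling, respectively interpolation, set for $PW_\Omega$. Landau's necessary conditions on the Beurling densities are $D^-(\Lambda)\ge m$ and $D^+(\Lambda)\le m$, respectively [L, GKS].

### Previous results

* Agora, Antezana and Cabrelli [AAC] constructed, for compact $\Omega$, sampling sets of density at most $m+\varepsilon$. If $|\partial\Omega|=0$, they also constructed interpolation sets of density at least $m-\varepsilon$. They do not estimate $A$ or $B$.
* Bownik and van Velthoven [BV1], building on [NOU, BSS], obtained frames of density at most $(1+\varepsilon)m$ for compact $\Omega$, with $A/m$ and $B/m$ depending only on $\varepsilon$. Their explicit bounds are $A\asymp\varepsilon^2m$ and $B\asymp\varepsilon^{-4}m$, so $B/A=O(\varepsilon^{-6})$.
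* The same authors treated all sets of finite measure in $\mathbb R^d$, again with bounds in terms of $m$. They found frames with $D^+\le(1+\varepsilon)m$ in [BV2] and, in September 2026, Riesz sequences with $D^-\ge(1-\varepsilon)m$ in [BV3].
* In general one cannot take $\varepsilon=0$ [KNO, EV].

What remains is to determine how stable sampling and interpolation can be at a given density. I know of no earlier result giving the best constant, or proving that any rate in $\varepsilon$ is optimal.

### New results

A *bounded perturbation* of $\Lambda_0$ is its image under an injection $\iota$ such that all $\iota(\lambda)-\lambda$ lie in one compact set. It has the same Beurling densities as $\Lambda_0$. A set is *$U$-separated* if no difference of two distinct elements lies in $U$.

For $\alpha,\beta\in[0,1]$ put $\vartheta(\alpha)=\arcsin\sqrt\alpha$ and
$$w(\alpha,\beta)=\Big(\sqrt{\beta(1-\alpha)}-\sqrt{\alpha(1-\beta)}\Big)^2=\sin^2\big(\vartheta(\beta)-\vartheta(\alpha)\big).$$
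Rationalizing the differences of square roots gives
$$w(1-\alpha,1-\beta)=w(\alpha,\beta)\ge(\sqrt\beta-\sqrt\alpha)^2. \tag{1}$$

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $\Omega\subset\widehat G$ be any Borel set of measure $m\in(0,\infty)$, let $\Lambda_0\subset G$ be uniformly discrete, and let $0<\eta<1$. Suppose that either

* (S) $D:=D^-(\Lambda_0)>m$, or
* (I) $D:=D^+(\Lambda_0)<m$.

Then $\Lambda_0$ has a bounded perturbation $\Lambda$ such that $\mathcal E(\Lambda)$ is a frame in case (S), and a Riesz sequence in case (I), in $L^2(\Omega)$ with bounds
$$A=(1-\eta)\big(\sqrt D-\sqrt m\big)^2,\qquad B=C\big(\eta^{-2}m+D^+(\Lambda_0)\big).$$
The set $\Lambda$ is $U$-separated for a neighbourhood $U$ of $0$ that depends only on $G,m,\eta$ and $D^+(\Lambda_0)$. If $G$ is discrete, one can instead obtain $A=(1-\eta)\,w(m,D)$ and $B=1$.

Sets $\Lambda_0$ of uniform density exist for a dense set of admissible densities (Section 3). So Theorem 1 contains the main theorem of [AAC], without compactness or a boundary condition.

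In the next statement, $D$ means $D^-(\Lambda)$ for frames and $D^+(\Lambda)$ for Riesz sequences.

**Theorem 2.** Let $d\ge1$. In each case below there is a finite union of boxes $\Omega$, of measure $m$, with the stated property.

**(a)** Let $G=\mathbb Z^d$, $0<m<1$ and $\eta>0$. Every frame or Riesz sequence $\mathcal E(\Lambda)$ in $L^2(\Omega)$ with $\Lambda\ne\mathbb Z^d$ has $A\le w(m,D)+\eta$.

**(b)** Let $G=\mathbb R^d$ and $m,\delta,\eta>0$. Every frame or Riesz sequence $\mathcal E(\Lambda)$ in $L^2(\Omega)$ with $(-\delta,\delta)^d$-separated $\Lambda$ has $A\le(\sqrt D-\sqrt m)^2+\eta$.

**(c)** Let $G=\mathbb R^d$, $m>0$ and $0<\varepsilon\le\frac12$. Every exponential frame with $D\le(1+\varepsilon)m$, and every exponential Riesz sequence with $D\ge(1-\varepsilon)m$, in $L^2(\Omega)$ has $B/A\ge c_d\,\varepsilon^{-2}$. Here $c_d>0$ depends only on $d$, and no separation is assumed.

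The separation in Theorem 1 depends on $\Omega$ only through $m$. Hence both lower bounds in Theorem 1 are optimal, at every density. Taking $\eta=\frac12$ and a lattice for $\Lambda_0$, and using (c), we also get:

**Corollary 3.** On $\mathbb R^d$, the smallest ratio $B/A$ that can be guaranteed for all spectra at uniform density $(1\pm\varepsilon)|\Omega|$, $0<\varepsilon\le\frac12$, lies between $c_d\varepsilon^{-2}$ and $C'\varepsilon^{-2}$, with $C'$ absolute.

Optimality is proved only for $\mathbb Z^d$ and $\mathbb R^d$. I do not know whether (b) holds without fixing $\delta$ in advance.

Sections 2 and 3 prove Theorem 1. Sections 4 and 5 prove Theorem 2.

## 2. Selection with prescribed block sizes

**Proposition 4.** Let a countable set $\mathcal I$ be partitioned into blocks $\mathcal I_b$ of size $N$. Let $0\le K\le I$ on $\ell^2(\mathcal I)$ satisfy $\sum_{i\in\mathcal I_b}K_{ii}\le\alpha N$ for all $b$. Let $r\le N$ be an integer with $\rho:=(r-1)/N>\alpha>0$. Then there is $J\subset\mathcal I$, with exactly $r$ elements in each block, such that the compression $K_{J^c}$ of $K$ to $\ell^2(J^c)$ has norm at most $1-w(\alpha,\rho)$.

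For one block, this type of bound is due to Marcus, Spielman and Srivastava [MSS2] and Ravichandran [R]. Chen and Liu [CL] prove restricted invertibility with several blocks, but their hypotheses exclude the near-critical range. We use the interlacing and barrier methods of [MSS1].

A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use three standard facts [MSS1, W].

* For Hermitian $K$, the polynomial $\det(\operatorname{diag}(z_i)-K)$ is stable.
* Stability is preserved, unless the result is zero, by identifying variables, by giving a variable a real value, and by applying $\sum t_i\partial_i$ with $t_i\ge0$.
* Suppose that polynomials in one variable have the same degree and positive leading coefficients, and that all their convex combinations are real-rooted. Then one of them has largest root at most that of their sum.

Say that $z$ is *above* $p$ if $p>0$ on the orthant $\{z':z'\ge z\}$.

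*Proof.* By compactness of the space of selections, we may assume that there are finitely many blocks. We may also assume $r<N$.

**Step 1: one variable.** Let $q$ be real-rooted of degree at least $j$, let $x$ be above $q$, and let $q'(x)/q(x)\le\phi$. We claim that
$$x-j/\phi\ \text{ is above }q^{(j)},\quad\text{and}\quad 0\le q^{(j+1)}/q^{(j)}\le\phi\ \text{ at that point}. \tag{2}$$
By iteration it suffices to treat $j=1$, and degree one is trivial. Otherwise, let $y_i$ be the roots and put $p_i=1/(\phi(x-y_i))$. Then $\sum p_i\le1$ and each $p_i<1$. So $x-1/\phi$ is above $q$, hence above $q'$.

With $u_i=p_i/(1-p_i)$, the value of $q''/(\phi q')$ at $x-1/\phi$ is $\big((\sum u_i)^2-\sum u_i^2\big)/\sum u_i$. This is at most $1$, since
$$\Big(\sum u_i\Big)^2\le\sum\frac{u_i}{1+u_i}\cdot\sum u_i(1+u_i)\le\sum u_i+\sum u_i^2 .$$

**Step 2: barriers.** Let $p$ be stable and let $z$ be above $p$. The function $\Phi_c^p=\partial_cp/p$ is nonnegative on the orthant at $z$. It has nonpositive imaginary part on the product of the upper half-planes. Both facts follow by factoring $p$ in the variable $z_c$.

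Let $P(y)$ and $P_1(y)$ be obtained from $p$ and $\partial_cp$ by replacing $z_b$ with $y$ and fixing the other coordinates of $z$. Then $P$ is real-rooted, and by continuity $\operatorname{Im}(P_1/P)\le0$ on the upper half-plane. Also $P_1/P\ge0$ for $y\ge z_b$. Therefore
$$\frac{P_1(y)}{P(y)}=c_0+\sum_{i\ge1}\frac{c_i}{y-y_i},\qquad c_0,c_i\ge0, \tag{3}$$
where the $y_i<z_b$ are the distinct roots of $P$.

Thus $\Phi_c^p$ is nonincreasing in every variable on the orthant. If it vanishes at one point there, it vanishes on an open set. So $z$ is above $\partial_cp$ unless $\partial_cp\equiv0$.

**Step 3: differentiating $r$ times.** Suppose in addition that $p$ has degree $N$ in $z_b$ and that $\Phi_b^p(z)\le\phi$. Let $z'$ be $z$ with $z_b$ replaced by $y=z_b-(r-1)/\phi$. We claim that
$$z'\text{ is above }\partial_b^rp,\qquad \Phi_c^{\partial_b^rp}(z')\le\Phi_c^p(z)\quad(c\ne b). \tag{4}$$
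By Step 2, $\partial_b^Np>0$ and $\Phi_b^p\le\phi$ on the whole orthant at $z$. Applying (2) on every line in direction $b$ that meets the orthant proves the first assertion.

For the second, put $q_i(s)=P(s)/(s-y_i)$. Then $q_i'/q_i\le\phi$ at $z_b$. By Leibniz's rule and (2) with $j=r-1$,
$$P^{(r)}(y)=(y-y_i)q_i^{(r)}(y)+r\,q_i^{(r-1)}(y)\ge\Big(y-y_i+\frac r\phi\Big)q_i^{(r)}(y)\ge(z_b-y_i)\,q_i^{(r)}(y).$$
By (3), $P_1=c_0P+\sum c_iq_i$. Hence
$$\frac{P_1^{(r)}(y)}{P^{(r)}(y)}\le c_0+\sum\frac{c_i}{z_b-y_i}=\Phi_c^p(z),$$
which proves (4).

**Step 4: the largest root.** Take $p=\det(Z-K)$, where $Z$ is diagonal and equals $z_b$ on $\mathcal I_b$. For $t>1$ the point $(t,\dots,t)$ is above $p$. By convexity, $(t-K)^{-1}\le K/(t-1)+(I-K)/t$. So all barriers at this point are at most
$$\phi=N\Big(\frac\alpha{t-1}+\frac{1-\alpha}t\Big).$$
Apply (4) to each block in turn, and write $u=t-1+\alpha$. All roots of $(\prod_b\partial_b^rp)(x,\dots,x)$ are then at most
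$$t-\frac{r-1}\phi=(1-\rho)u+\frac{\rho\alpha(1-\alpha)}u+1-\alpha-\rho+2\alpha\rho .$$
The choice $u=\sqrt{\rho\alpha(1-\alpha)/(1-\rho)}$ gives $t>1$ because $\rho>\alpha$. It yields the bound $1-w(\alpha,\rho)$.

**Step 5: interlacing.** Let $p_S$ be the principal minor of $Z-K$ on $S$. Then $\partial_bp_S=\sum_{i\in S\cap\mathcal I_b}p_{S\setminus\{i\}}$. Every convex combination of these summands is stable, since before identifying variables it is a nonnegative directional derivative of a stable determinant.

Apply the remaining derivatives and set all variables equal to $x$. By the third standard fact, we can replace the sum by one summand without increasing the largest root. Do this for each derivative in $\prod_b\partial_b^r$. We delete $r$ indices from every block and end with $\det(x-K_{J^c})$. ∎

## 3. Proof of Theorem 1

### Tiles and densities

Write $G=\mathbb R^d\times G_1$, where $G_1$ has a compact open subgroup $K_1$. Exhaust the countable group $G_1/K_1$ by finitely generated subgroups $\mathbb Z^{j_n}\times\Phi_n$, with $\Phi_n$ finite. Let $F_n$ be the product of $[0,n)^d$ and the preimage of $\{0,\dots,L_n-1\}^{j_n}\times\Phi_n$.

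Translates of $F_n$ partition $G$. If $L_n$ grows fast enough, then $|F_n|\to\infty$ and
$$|(F_n+V)\cap(F_n^c+V)|=o(|F_n|)\quad\text{for every compact }V. \tag{5}$$
The Beurling densities are
$$D^-(\Lambda)=\liminf_n\inf_x\frac{\#(\Lambda\cap(x+F_n))}{|F_n|},\qquad D^+(\Lambda)=\limsup_n\sup_x\frac{\#(\Lambda\cap(x+F_n))}{|F_n|}.$$
They agree with the densities of [GKS, AAC]; see [BV1, §4.6]. Repeating $k$ interior points of $F_n$ in every tile gives a uniformly discrete set of uniform density $k/|F_n|$.

For $W\subset\widehat G$ of finite positive measure, let $U_W=\{x:|\int_We_x|>|W|/2\}$. This is a symmetric open neighbourhood of $0$. If a family $\{e_{x_i}\}$ has upper bound $B$ in $L^2(W)$, testing on $e_x$ gives
$$\#\{i:x_i\in x+U_W\}\le4B/|W|\qquad(x\in G). \tag{6}$$

The next lemma is a form of the identity between frame measure and density used in [BV2].

**Lemma 5.** Let $\mathcal E(\Gamma)$ be a frame for $L^2(\Omega)$ with bounds $A_0,B_0$ and frame operator $S$. Put $v_\gamma=S^{-1/2}e_\gamma$. Uniformly over the translates $F$ of $F_n$,
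$$\sum_{\gamma\in\Gamma\cap F}\|v_\gamma\|^2=(m+o(1))|F|,\qquad A_0-o(1)\le\frac{\#(\Gamma\cap F)}{|F|}\le B_0+o(1).$$

*Proof.* Put $\Theta(\gamma,x)=\langle e_\gamma,e_x\rangle\langle e_x,S^{-1}e_\gamma\rangle$. Then $\int_G\Theta\,dx=\|v_\gamma\|^2$ and $\sum_\gamma\Theta=m$. So the error in the first formula is at most the integral of $|\Theta|$ over the set $\mathcal B$ of pairs $(\gamma,x)$ with exactly one entry in $F$.

By (5) and (6), $\#(\Gamma\cap F)=O(|F|)$ uniformly. The integral of $|\langle e_x,S^{-1}e_\gamma\rangle|^2$ over $\mathcal B$ is therefore at most $\#(\Gamma\cap F)\,m/A_0^2+|F|\,m/A_0=O(|F|)$. The integral of $|\langle e_\gamma,e_x\rangle|^2$ over $\mathcal B$ equals
$$\int_G|\langle e_0,e_y\rangle|^2\ \#\big(\Gamma\cap(F\triangle(F-y))\big)\,dy .$$
The count is $O(|F|)$ uniformly in $y$. For fixed $y$ it is $o(|F|)$, uniformly over translates, by (5) and (6). By dominated convergence the integral is $o(|F|)$.

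Cauchy–Schwarz gives the first formula. The second follows from $m/B_0\le\|v_\gamma\|^2\le m/A_0$. ∎

### A separated, nearly tight frame

We quote two results of Bownik [B, Corollary 7.7 and Theorem 5.3]. The constants $c_0,c_1$ are absolute.

**(B1)** Let $\{g_x\}$ be a continuous Parseval frame in a separable Hilbert space with $\|g_x\|^2\le m'$, and let $0<\delta<1$. Then some sequence $\{g_{x_i}\}$, possibly with repetitions, is a frame with bounds $(1\pm\delta)R_0$, where $c_0m'/\delta^2\le R_0\le2c_0m'/\delta^2$.

**(B2)** Let $\{g_i\}_{i\in\mathcal I}$ have upper bound $1$ and satisfy $\|g_i\|^2\le\epsilon<2^{-n}$. Given $n$ partitions of $\mathcal I$ into sets of size at most two, there is $J\subset\mathcal I$ that contains no pair from any of the partitions and satisfies
$$\Big\|2^n\sum_{i\in J}g_i\otimes g_i-\sum_{i\in\mathcal I}g_i\otimes g_i\Big\|\le c_1\sqrt{2^n\epsilon}.$$

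For $G=\mathbb R$, the following lemma is essentially in [B].

**Lemma 6.** Let $\delta=\eta/8$ and $R\ge\max(1,2c_1^2)\,m/\delta^2$. There is a frame $\mathcal E(\Gamma)$ for $L^2(\Omega)$ with bounds satisfying $A_0/B_0\ge1-\eta/2$ and $B_0\le3R$, such that either $A_0\ge3R/4$ or $\Gamma=G$. The set $\Gamma$ is $U$-separated, with $U$ depending only on $G,m,\eta,R$.

*Proof.* First let $G$ be nondiscrete, so that $|\widehat G|=\infty$. Put $\Delta=\lceil32c_0/\delta^2\rceil$. Choose a compact $W\subset\widehat G$ with $|W|\ge m$ and $c_0|W|/\delta^2\ge2^{2\Delta}R$.

Apply (B1) to $\{e_x\}_{x\in G}$ in $L^2(\Omega\cup W)$. The resulting family $\{e_{x_i}\}$ has bounds $(1\pm\delta)R_0$ in both $L^2(\Omega)$ and $L^2(W)$. Join $i\ne j$ by an edge if $x_i-x_j\in U_W$. By (6), all degrees are at most $8R_0/|W|\le\Delta$. Greedy colouring splits the edges into $2\Delta$ matchings.

Choose $n$ with $R':=2^{-n}R_0\in[R,2R)$. Then $n\ge2\Delta$. Apply (B2) to $e_{x_i}/\sqrt{2R_0}\in L^2(\Omega)$, with the matchings, completed by singletons, among the partitions. The selected points are $U_W$-separated. Since $c_1\sqrt{2mR'}\le\delta R'$, they give a frame with bounds $(1\pm2\delta)R'$, as required.

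If $G$ is discrete, then $\mathcal E(G)$ is a Parseval frame and we take $U=\{0\}$. Use $\Gamma=G$ if $R>\frac12$. Otherwise apply (B2) as above with $R_0=1$. ∎

### Completion of the proof

Take $R=\max(1,2c_1^2)\,m/\delta^2+2D^+(\Lambda_0)$ and $\Gamma$ from Lemma 6. We choose $\Lambda$ inside $\Gamma$, so the upper bound and the separation are automatic.

Partition $G$ into translates $F^b$ of $F_n$, with $n$ large. Put
$$k_b=\#(\Lambda_0\cap F^b),\qquad \tau_b=\sum_{\gamma\in\Gamma\cap F^b}\|v_\gamma\|^2 .$$
Any set with exactly $k_b$ points in each $F^b$ is a bounded perturbation of $\Lambda_0$.

By Lemma 5, $\tau_b=(m+o(1))|F_n|$ uniformly in $b$, and there is an integer $N=(B_0+o(1))|F_n|$ with $k_b\le\#(\Gamma\cap F^b)<N$ for all $b$. Add zero vectors to the Parseval frame $\{v_\gamma\}$ so that every block has $N$ vectors. Its Gram matrix $\Pi$ is an orthogonal projection.

*Case (S).* Apply Proposition 4 with $K=\Pi$, $\alpha=\sup_b\tau_b/N$ and $r=\min_bk_b$. For large $n$ we have $\rho>\alpha$. The vectors outside $J$ have upper bound $1-w(\alpha,\rho)$, so
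$$\sum_{\gamma\in J}v_\gamma\otimes v_\gamma\ge\big(w(m/B_0,D/B_0)-o(1)\big)I .$$
Discard the zero vectors and add points of $\Gamma$ until block $b$ has $k_b$ points. This can only increase the sum.

*Case (I).* Apply Proposition 4 with $K=I-\Pi$, $\alpha=1-\inf_b\tau_b/N$ and $r=N-\max_bk_b$. Again $\rho>\alpha$ for large $n$. By (1),
$$\Pi_{J^c}\ge\big(w(m/B_0,D/B_0)-o(1)\big)I .$$
In particular, $J^c$ contains no zero vector. Delete points of $J^c$ until block $b$ has $k_b$ points.

Since $e_\gamma=S^{1/2}v_\gamma$ and $S\ge A_0I$, in both cases $\mathcal E(\Lambda)$ has lower bound $A_0\,w(m/B_0,D/B_0)-o(1)$. By (1), this is at least $(1-\eta/2)(\sqrt D-\sqrt m)^2-o(1)$, which suffices for large $n$.

For the last assertion of the theorem, run the same argument with $\Gamma=G$ and $A_0=B_0=1$. ∎

## 4. Extremal spectra

The numbers $w(\alpha,\beta)$ and $(\sqrt D-\sqrt m)^2$ are the lower edges of the Wachter and Marchenko–Pastur laws of random matrix theory. We need a single spectrum for which no $\Lambda$, however well adapted, does better.

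We use a level set of a sum of almost independent cosines, in the spirit of Ruzsa's niveau sets. The argument adapts Stein's integration by parts and the self-energy (cavity) method for random matrices.

### Construction

Put $L=\lfloor e^{\sqrt n}\rfloor$ and $r_n=\lfloor n^{1/3}\rfloor$. For large $n$ there are integers $k_1,\dots,k_n$ with $|k_j|<L$ such that
$$\Big|\sum_j\nu_jk_j\Big|>r_n\quad\text{whenever }\nu\in\mathbb Z^n,\ 0<\|\nu\|_1\le r_n, \tag{7}$$
$$\frac1n\sum_j\cos2\pi k_js\ge-2n^{-1/5}\quad\text{for all }s\in\mathbb R. \tag{8}$$
Indeed, let the $k_j$ be independent, each the difference of two independent uniform elements of $\{1,\dots,L\}$. Then (7) fails with probability at most $(2n+1)^{r_n}(2r_n+1)/L\to0$.

Each cosine in (8) has nonnegative mean. By Hoeffding's inequality, the average is at least $-n^{-1/5}$ on all of $L^{-2}\mathbb Z$, except with probability at most $L^2\exp(-n^{3/5}/2)\to0$. The average is $2\pi L$-Lipschitz, so (8) follows.

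Fix such integers. For $\theta\in(\mathbb R/2\pi\mathbb Z)^n$ and $\xi\in[0,1]^d$, define
$$g_\theta(\xi)=\sqrt{2/n}\,\sum_j\cos(2\pi k_j\xi_1+\theta_j).$$
Then $\Delta_\theta g_\theta=-g_\theta$. The kernel $\kappa(\xi,\xi')=\nabla_\theta g_\theta(\xi)\cdot\nabla_\theta g_\theta(\xi')$ equals
$$\frac1n\sum_j\cos2\pi k_j(\xi_1-\xi_1')-\frac1n\sum_j\cos\big(2\pi k_j(\xi_1+\xi_1')+2\theta_j\big).$$
For uniform $\theta$, the same Hoeffding argument shows that the sup norm of the second average tends to $0$ in mean. Hence, for all $\xi,\xi'$,
$$|\kappa|\le2,\qquad\kappa(\xi,\xi')\ge-\epsilon_n(\theta),\qquad|\kappa(\xi,\xi)-1|\le\epsilon_n(\theta),\qquad\text{where }\mathbb E_\theta\,\epsilon_n\to0 . \tag{9}$$

Now fix $\theta$. Let $\xi$ be uniform on $[0,1]^d$, or on the grid $\Xi=(N^{-1}\mathbb Z/\mathbb Z)^d$ with $N>2r_nL$. By (7), the moments of $g_\theta(\xi)$ up to order $r_n$ are those of the corresponding sum with independent uniform phases. They converge to the moments of the standard Gaussian measure $\mu$. Therefore
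$$\operatorname{avg}_\xi f(g_\theta(\xi))\to\int f\,d\mu\quad\text{uniformly in }\theta\text{ and }N \tag{10}$$
for every piecewise continuous $f$ of polynomial growth.

Given $0<\alpha<1$, define
$$\Omega_n=\{\xi\in[0,1]^d:g_0(\xi)\le t_n\},\qquad\text{with }t_n\text{ chosen so that }|\Omega_n|=\alpha .$$
This is a finite union of boxes. By (10), $t_n\to t$, where $\mu(-\infty,t]=\alpha$.

### The main inequality

Identify $L^2([0,1]^d)$ with $\ell^2(\mathbb Z^d)$ by Fourier series. Call a bounded sequence $(T_n)$ of operators *local* if
$$\lim_{R\to\infty}\ \sup_{n,x}\sum_{|y-x|>R}|T_n(y,x)|^2=0 .$$
Local sequences are closed under sums and under norm limits uniform in $n$. They are also closed under products: first truncate the column of the right factor, then the finitely many relevant columns of the left factor. So a fixed continuous function of a self-adjoint local sequence is local.

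A *cube* is a set $F=x+[0,N)^d$ with $x\in\mathbb Z^d$ and $N\in\mathbb N$. Write $\tau_F(T)=N^{-d}\operatorname{Tr}(1_FT)$.

**Proposition 7.** Let $n$ run through an infinite set, let $\theta_n$ be any phase vectors, and let $t_n\to t$ with $\mu(-\infty,t]=\alpha$. Let $P_n$ be multiplication by the indicator of $\{g_{\theta_n}\le t_n\}$. Let $(T_n)$ be local, with
$$0\le T_n\le I,\qquad P_nT_nP_n\ge aP_n\quad\text{for some fixed }a>0 .$$
Let $\beta<1$. Suppose that for each $n$ there is a sequence of cubes $F$, with sides tending to infinity, along which
$$\limsup_F\tau_F\big(I-(I-T_n)^s\big)\le\beta\quad\text{for every }s\in\mathbb N .$$
Then $\beta>\alpha$ and $a\le w(\alpha,\beta)$.

*Proof.* **Step 1: reduction to near-projections.** Fix $J\in\mathbb N$. The operators $T^{(i)}=I-(I-T_n)^{2^i}$ are local and satisfy
$$T_n\le T^{(i)}\le I,\qquad T^{(i)}-(T^{(i)})^2=T^{(i+1)}-T^{(i)} .$$
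By telescoping, $\tau_F(T^{(i)}-(T^{(i)})^2)\le1/J$ for some $0\le i<J$. Pass to subsequences, first of the cubes and then of $n$, so that $i$ is fixed. Replacing $T_n$ by $T^{(i)}$, we may assume that
$$\limsup_F\tau_F(T_n)\le\beta,\qquad\tau_F(T_n-T_n^2)\le1/J .$$

**Step 2: finite matrices.** Fix $0<z<a$, $c=(a-z)/2$, $M\ge c+1/c$ and $\varepsilon>0$. For $h_1=P_nh$ and $h_2=h-h_1$,
$$\langle T_nh,h\rangle\ge a\|h_1\|^2-2\|h_1\|\|h_2\|\ge(z+c)\|h_1\|^2-c^{-1}\|h_2\|^2 .$$
Choose a smooth nondecreasing function $V$ equal to $-z$ on $(-\infty,t-2\varepsilon]$ and to $M$ on $[t-\varepsilon,\infty)$. For large $n$ it follows that
$$T_n+V(g_{\theta_n})\ge cI . \tag{11}$$

For each $n$, take one of the given cubes $F$, of side $N>2r_nL$, and identify its lattice points with $(\mathbb Z/N\mathbb Z)^d$. Let $T$ be the compression of $T_n$ to $F$. Let $V_\theta$ be the circulant matrix with eigenvalues $V(g_\theta(\xi))$, $\xi\in\Xi$. Put
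$$H_\theta=T+V_\theta .$$
Write $\tau$ for the normalized trace and $\|\cdot\|_p$ for the associated Schatten norms.

By taking $N$ large enough, we ensure that
$$\tau(T)\le\beta+\tfrac1n,\qquad\tau(T-T^2)\le\tfrac1J+\tfrac1n,\qquad\|(c-H_{\theta_n})_+\|_2\le\tfrac1n . \tag{12}$$
The second bound uses locality, which gives $\tau_F(T_n^2)-\tau(T^2)\to0$ as $N\to\infty$.

For the third bound, the circulant and Toeplitz matrices of a fixed continuous symbol differ by $o(1)$ in $\|\cdot\|_2$, as one sees by approximating the symbol by trigonometric polynomials. So by (11), $H_{\theta_n}$ is within $o(1)$ of a matrix that is at least $cI$. Its distance to the set of such matrices is $\|(c-H_{\theta_n})_+\|_2$.

From now on, $o(1)$ refers to $n\to\infty$.

**Step 3: the eigenvalue distribution barely depends on $\theta$.** We claim that for each $p\in\mathbb N$,
$$\sup_\theta|\tau(H_\theta^p)-\tau(H_{\theta_n}^p)|\to0 .$$
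Define $T'(x,y)=T(x,y)\prod_i(1-|x_i-y_i|/R)_+$. The multiplier is positive definite with unit diagonal, so $\|T'\|\le1$. For large $R$, locality makes $\|T-T'\|_2$, and hence $\|T-T'\|_{2p}$, small uniformly in $n$.

Choose a real polynomial $q$ close to $V$ in $L^{2p}(\mu)$. By (10) and Hölder's inequality, it suffices to prove the claim with $H_\theta$ replaced by $T'+q(g_\theta)$, where $g_\theta$ acts as a circulant.

We have $g_\theta=(2n)^{-1/2}\sum_j(e^{i\theta_j}U_j+e^{-i\theta_j}U_j^{-1})$, where $U_j$ is the cyclic shift by $k_j$ in the first coordinate. Expand $(T'+q(g_\theta))^p$ into words. A word with net exponents $\nu_j$ in the $U_j$ has $\|\nu\|_1\le p\deg q$, and depends on $\theta$ only through the factor $e^{i\nu\cdot\theta}$. Its trace vanishes unless $\sum\nu_jk_j$ is within $pR$ of a multiple of $N$. For large $n$, (7) and $N>2r_nL$ force $\nu=0$. The trace is then independent of $\theta$, which proves the claim.

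All spectra lie in $[-1,M+1]$. By the claim, (12) and Weierstrass' theorem, $\sup_\theta\|(c-H_\theta)_+\|_2\to0$. Hence, for every continuous $f$,
$$\limsup_n\ \sup_\theta\|f(H_\theta)\|_2\le\max_{[c,M+1]}|f| . \tag{13}$$

**Step 4: a correlation inequality.** Work in the Fourier basis indexed by $\Xi$, in which $V_\theta$ is diagonal. Put $X=\max(H_\theta,c)^{-1}$, and define functions of $(\theta,\xi)$ by
$$g=g_\theta(\xi),\qquad u=X(\xi,\xi)\in\Big[\frac1{M+1},\frac1c\Big],\qquad\sigma=\frac1u-V(g).$$
Let $\mathbb E$ denote the average over uniform $\theta$ and $\xi$. The function $f_M(s)=(1+M)s/(M+s)$ is smooth and increasing for $s>-M$, and $\sigma\ge c-M$. We claim that
$$\alpha\,\mathbb E\big[1_{g>t}\,f_M(\sigma)\big]\ge(1-\alpha)\,\mathbb E\big[1_{g\le t}\,f_M(\sigma)\big]-o(1). \tag{14}$$

Let $0\le\psi\in C_c^\infty(\mathbb R)$. Extend $s\mapsto1/s$ from $[1/(M+1),1/c]$ to a smooth function $\omega\ge c/2$ on $\mathbb R$ that is constant near $\pm\infty$. Put
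$$\Psi(g,v)=\psi(g)\,f_M\big(\omega(v)-V(g)\big).$$
The function $g\Psi$ and the partial derivatives $\Psi_g,\Psi_v$ are bounded and Lipschitz in $v$.

For $0<\delta<1$, let $Y=(H_\theta+i\delta)^{-1}$ and $v=\operatorname{Re}Y(\xi,\xi)$. Then $\partial_{\theta_j}Y=-Y(\partial_{\theta_j}V_\theta)Y$. Since $g=-\Delta_\theta g$, integration by parts in $\theta$ gives the exact identity
$$\mathbb E[g\Psi]=\mathbb E\Big[\Psi_g\,\kappa(\xi,\xi)-\Psi_v\operatorname{Re}\sum_{\xi'}\kappa(\xi,\xi')\,V'(g_\theta(\xi'))\,Y(\xi,\xi')Y(\xi',\xi)\Big],$$
with $\Psi,\Psi_g,\Psi_v$ evaluated at $(g,v)$.

By (13), $\|Y-X\|_2\le\delta/c^2+o(1)$ uniformly in $\theta$. We make two replacements in the identity.

* First replace $Y(\xi,\xi')Y(\xi',\xi)$ by $|X(\xi,\xi')|^2$. By Cauchy–Schwarz and $|\kappa|\le2$, the error is at most a constant times $\sup_\theta\|Y-X\|_2(\|Y\|_2+\|X\|_2)$.
* Then replace $v$ by $u$. Here we use $\operatorname{avg}_\xi|v-u|\le\|Y-X\|_2$ and $\sum_{\xi'}|X(\xi,\xi')|^2\le c^{-2}$.

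The total error is $O(\delta)+o(1)$. The resulting expressions do not involve $\delta$, so the error is in fact $o(1)$.

At $(g,u)$ we have
$$\Psi_g=\psi'(g)f_M(\sigma)-\psi(g)f_M'(\sigma)V'(g),\qquad\Psi_v=-\psi(g)f_M'(\sigma)/u^2 .$$
The term $\xi'=\xi$ of the sum cancels the second part of $\Psi_g\,\kappa(\xi,\xi)$. Using (9) and $\psi,f_M',V'\ge0$, we obtain
$$\begin{aligned}\mathbb E\big[(g\psi(g)-\psi'(g))f_M(\sigma)\big]&=\mathbb E\Big[\frac{\psi(g)f_M'(\sigma)}{u^2}\sum_{\xi'\ne\xi}\kappa(\xi,\xi')V'(g_\theta(\xi'))|X(\xi,\xi')|^2\Big]+o(1)\\&\ge-o(1).\end{aligned}$$

Let $\varphi$ be the Gaussian density, so that $(s\psi-\psi')\varphi=-(\psi\varphi)'$. The function $s\mapsto\int_{-\infty}^s(1_{(-\infty,t]}-\alpha)\,d\mu$ is nonnegative and belongs to $W^{1,1}(\mathbb R)$. It is therefore a $W^{1,1}$-limit of functions $\psi\varphi$ with $0\le\psi\in C_c^\infty$. For these, $s\psi-\psi'\to\alpha-1_{(-\infty,t]}$ in $L^1(\mu)$. Since $f_M(\sigma)$ is uniformly bounded, (10) now gives (14).

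**Step 5: a trace identity.** By (13), $\|H_\theta X-I\|_2=o(1)$ uniformly in $\theta$. Substituting $T=H_\theta-V_\theta$ gives
$$\tau(TX)=1-\tau(V_\theta X)+o(1),\qquad\tau(TXT)=\tau(T)-\tau(V_\theta)+\tau(V_\theta^2X)+o(1).$$
Define
$$Z=(1+V(g))\,(1-V(g)u)=\frac{(1+V(g))\,\sigma}{V(g)+\sigma}.$$
Subtract the two identities, and use (12) and $0\le X\le c^{-1}I$. This gives
$$\mathbb EZ=\tau(T)+\mathbb E_\theta\,\tau\big((T-T^2)X\big)+o(1)\le\beta+\frac1{cJ}+o(1).$$

Where $g>t$, we have $Z=f_M(\sigma)$. So (14) gives
$$\mathbb EZ\ge\frac1\alpha\,\mathbb E\Big[1_{g\le t}\big(\alpha Z+(1-\alpha)f_M(\sigma)\big)\Big]-o(1).$$
Where $g\le t-2\varepsilon$, we have $\sigma>z$ and $Z=(1-z)\sigma/(\sigma-z)$. The event $t-2\varepsilon<g\le t$ has probability $O(\varepsilon)+o(1)$. Both $Z$ and $f_M(\sigma)$ are bounded in terms of $M$ and $c$ alone.

Letting $n\to\infty$, then $\varepsilon\to0$, then $J\to\infty$, we get
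$$\beta\ge\inf_{s>z}\Big(\alpha\frac{(1-z)s}{s-z}+(1-\alpha)f_M(s)\Big).$$
As $M\to\infty$, the increasing functions $f_M$ converge locally uniformly to the identity. Hence
$$\beta\ge\inf_{s>z}\Big(\alpha\frac{(1-z)s}{s-z}+(1-\alpha)s\Big)=\Big(\sqrt{\alpha(1-z)}+\sqrt{z(1-\alpha)}\Big)^2=\sin^2\big(\vartheta(\alpha)+\vartheta(z)\big).$$
This holds for every $z\in(0,a)$. Since $\beta<1$, the angle $\vartheta(\alpha)+\vartheta(z)$ never reaches $\pi/2$. Thus $\vartheta(\alpha)+\vartheta(a)\le\vartheta(\beta)$, which is the assertion. ∎

## 5. Proof of Theorem 2

**Proposition 8.** Fix $\alpha,\beta_0\in(0,1)$, $b\ge1$ and $\eta>0$. For all large $n$, the following holds for every $\Lambda\subset\mathbb R^d$ such that $\mathcal E(\Lambda)$ has upper bound $b$ in $L^2([0,1]^d)$. If $\mathcal E(\Lambda)$ is a frame with $D=D^-(\Lambda)\le\beta_0$, or a Riesz sequence with $D=D^+(\Lambda)$, in $L^2(\Omega_n)$, then its lower bound satisfies
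$$A\le b\,w(\alpha,D)+\eta .$$

*Proof.* Otherwise there are counterexamples $\Lambda_n$ of the same type for infinitely many $n$, with lower bounds $A_n\in[\eta,b]$ and densities $D_n$. In the Riesz case, $D_n\le\alpha$ by Landau's theorem. Pass to a subsequence with $A_n\to A$ and $D_n\to D$. Then $A\ge b\,w(\alpha,D)+\eta$. Fix $0<a<A/b$. It suffices to show that $a\le w(\alpha,D)$.

Let $E_n:\ell^2(\Lambda_n)\to L^2([0,1]^d)=\ell^2(\mathbb Z^d)$ be the synthesis operator, and put $T_n=E_nE_n^*/b$. By (6), the number of points of $\Lambda_n$ in a unit cube is uniformly bounded. Also $|E_n(x,\lambda)|\lesssim\prod_i(1+|x_i-\lambda_i|)^{-1}$. Hence
$$|T_n(x,y)|\lesssim\prod_i\frac{\log(2+|x_i-y_i|)}{1+|x_i-y_i|},$$
so $(T_n)$ is local.

For a cube $F$ of side $N$, the operator $1_FE_n-E_n1_F$ has rank $O(N^d)$ and squared Hilbert–Schmidt norm $O(N^{d-1}\log N)$. Its trace norm is therefore $o(N^d)$. So for every bounded $Y$,
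$$\tau_F(E_nY)=N^{-d}\operatorname{Tr}(1_FYE_n)+o(1)\qquad(N\to\infty). \tag{15}$$
Let $P_n$ be multiplication by $1_{\Omega_n}$.

*Frames.* For large $n$ we have $P_nT_nP_n\ge aP_n$. We can write $I-(I-T_n)^s=E_nY$ with
$$YE_n=I-(I-E_n^*E_n/b)^s\le I .$$
Along cubes that realize $D^-(\Lambda_n)$, (15) gives $\limsup_F\tau_F(I-(I-T_n)^s)\le D_n$. So Proposition 7 applies with every $\beta\in(D,1)$. Letting $\beta\downarrow D$ gives $a\le w(\alpha,D)$.

*Riesz sequences.* If $D=0$, use $A_n\le\|e_\lambda\|^2=\alpha=w(\alpha,0)$. Suppose $D>0$, and let $Q_n=E_n(E_n^*E_n)^{-1}E_n^*$ be the projection onto the range of $E_n$. The spectrum of $T_n$ lies in $\{0\}\cup[\eta/b,1]$. So $Q_n$ is a fixed continuous function of $T_n$, and $(Q_n)$ is local.

For large $n$ we have $\|P_nE_nh\|^2\ge a\|E_nh\|^2$. Thus $\|(I-P_n)Q_n\|^2\le1-a$, and taking adjoints gives
$$(I-P_n)(I-Q_n)(I-P_n)\ge a(I-P_n).$$
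By (15), $\tau_F(I-Q_n)\to1-D_n$ along cubes that realize $D^+(\Lambda_n)$. Up to a null set, the complement of $\Omega_n$ is $\{g_{(\pi,\dots,\pi)}\le-t_n\}$.

Apply Proposition 7 to the projections $I-Q_n$, with $1-\alpha$ in place of $\alpha$ and $\beta\downarrow1-D$. It gives $a\le w(1-\alpha,1-D)=w(\alpha,D)$. ∎

We need two elementary upper bounds in $L^2([0,1]^d)$. Both follow by majorizing $1_{[0,1]^d}$ by a smooth compactly supported function with integral close to $1$, and applying Schur's test to the resulting Gram matrix.

* If $\Lambda$ has at most $k$ points in every unit cube, then $\mathcal E(\Lambda)$ has upper bound $O_d(k)$.
* As the separation of $\Lambda$ tends to infinity, $\mathcal E(\Lambda)$ has upper bound $1+o(1)$, uniformly in $\Lambda$.

**Proof of (a).** Apply Proposition 8 with $\alpha=m$ and $b=1$. Choose $\beta_0$ so that $w(m,\beta)\ge1-m-\eta$ on $[\beta_0,1]$. Only frames with $D>\beta_0$ remain. For these, pick $x\in\mathbb Z^d\setminus\Lambda$ and test on $e_x$:
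$$Am\le\sum_{y\in\mathbb Z^d\setminus\{x\}}|\langle e_x,e_y\rangle|^2=m-m^2 .$$
Hence $A\le1-m\le w(m,D)+\eta$.

**Proof of (b).** Take $\Omega=\ell\,\Omega_n$ with $\alpha=m\ell^{-d}$ and $\ell$ large. If $\mathcal E(\Lambda)$ has lower bound $A$ in $L^2(\Omega)$, then $\mathcal E(\ell\Lambda)$ has lower bound $A\ell^{-d}$ in $L^2(\Omega_n)$. The set $\ell\Lambda$ has density $D\ell^{-d}\le(\ell\delta)^{-d}\le\frac12$ and separation at least $\ell\delta$. So $\mathcal E(\ell\Lambda)$ has an upper bound $b_\ell$ in $L^2([0,1]^d)$ with $b_\ell\to1$.

For $n$ large, depending on $\ell$, Proposition 8 gives
$$A\le b_\ell\,\ell^d\,w(m\ell^{-d},D\ell^{-d})+\eta/2 .$$
As $\ell\to\infty$, the first term tends to $(\sqrt D-\sqrt m)^2$ uniformly for $0\le D\le\delta^{-d}$. Choose $\ell$ first and then $n$.

**Proof of (c).** By dilation, assume $m=\alpha=\frac12$, and take $\Omega=\Omega_n$. We may assume $B/A\le\varepsilon^{-2}$, since otherwise there is nothing to prove.

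For frames, $A\le D\le\frac34$ by Lemma 5. For Riesz sequences, $A\le\frac12$. Thus $\frac12\le B\le\varepsilon^{-2}$.

Since $\Omega_n\subset[0,1]^d$, the set $U_{\Omega_n}$ contains $\{\|x\|_\infty<1/(6d)\}$. By (6), $\mathcal E(\Lambda)$ has upper bound $b=\lceil C_dB\rceil$ in $L^2([0,1]^d)$. Only finitely many values of $b$ occur. So one $n$ serves for all of them in Proposition 8, with $\beta_0=\frac34$ and $\eta=\varepsilon^2$.

By Landau's conditions, $|D-\frac12|\le\varepsilon/2$. Hence $w(\frac12,D)\le\frac12\big(1-\sqrt{1-\varepsilon^2}\big)\le\varepsilon^2$, and
$$A\le(b+1)\varepsilon^2\le(C_d+4)\,B\,\varepsilon^2 .\qquad∎$$
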